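\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{{\rm H}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\Q}{{\mathsf Q}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\Rs}{{\mathsf R}}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial_t}
\newcommand{\ptt}{\partial_{tt}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Viscoelasticity with quintic nonlinearity]
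{Viscoelasticity with time-dependent memory kernels and quintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation of an aging viscoelastic body
$$
\ptt u-h_t(0)\Delta u-\int_0^\infty h_t'(s)\Delta u(t-s)\dd s+f(u)=g
$$
is known to be well posed in a bounded three-dimensional domain when $f$ grows at most cubically. We prove global well-posedness up to and including the energy-critical quintic growth. Uniqueness holds among all finite-energy weak solutions, the past history is arbitrary, and the kernel may be singular at the origin. In the absence of memory, we obtain as a by-product the unconditional uniqueness and an energy-to-Strichartz estimate for the defocusing quintic wave equation in a domain.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a smooth bounded domain, and let $A=-\Delta$ be the Dirichlet Laplacian on $\Omega$. Conti, Danese, Giorgi and Pata \cite{CDGP} describe the aging of a viscoelastic material through a relaxation function $h_t(s)$ that changes with the time $t$. Setting $\mu_t=-h_t'$ and $h_t(\infty)=1$, and using the history variable of Dafermos \cite{DAF}, their model for $t>\tau$ is
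\begin{equation}\label{eq}
\ptt u+Au+\int_0^\infty\mu_t(s)A\eta^t(s)\dd s+f(u)=g,
\end{equation}
where
\begin{equation}\label{eta}
\eta^t(s)=\begin{cases}u(t)-u(t-s),& s\le t-\tau,\\
\eta_\tau(s-t+\tau)+u(t)-u_\tau,& s>t-\tau,\end{cases}
\end{equation}
with the initial conditions
\begin{equation}\label{ic}
u(\tau)=u_\tau,\qquad \pt u(\tau)=v_\tau,\qquad \eta^\tau=\eta_\tau.
\end{equation}

The main theorem of \cite{CDGP} is the global well-posedness of this problem when $|f'(u)|\le C(1+|u|^2)$. The subsequent theory of attractors \cite{CDP,LY} stays within cubic growth. Faster nonlinearities have been treated in viscoelasticity with the help of extra terms, such as a nonlinear friction \cite{GRS} or $A\ptt u$ \cite{CMP}. We know of no supercubic result for \eqref{eq} itself, even for a fixed exponential kernel.

Without memory, the critical growth is quintic. Global solutions in the Strichartz class were constructed by Shatah and Struwe \cite{SS} in $\R^3$ and by Burq, Lebeau and Planchon \cite{BLP} in domains; see also \cite{KSZ}. That theory rests on the property $f(u)\in L^1_tL^2_x$, which cannot be expected here. The past history acts as a force with values in $H^{-1}$, and $u$ inherits from it a slowly varying component which is no better than $H^1$. The same obstacle appears for the damped wave equation with a force $g\in H^{-1}$. For that equation, Liu, Meng and Sun \cite{LMS} recently reached every power $p<5$ in $\R^3$, and they report the range $p\le 25/7$ in bounded domains; see \cite{LMZZ} for time-dependent forces.

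The purpose of this paper is to cover the whole range $p\le5$ for problem \eqref{eq}-\eqref{ic}, with the notion of solution of \cite{CDGP}. The exponent $5$ is the natural limit, since beyond it $f$ no longer maps $H_0^1$ into $H^{-1}$. We need one assumption on the kernel which is not in \cite{CDGP}. It is automatic for bounded or time-independent kernels, and it holds in all the examples of that paper. Remark~\ref{limits} lists what is left open.

We measure the solution first in time and then in space. Such reversed norms were used for the quintic equation in $\R^3$ by Beceanu and Goldberg \cite{BeG}. Our time norm is the $2$-variation, familiar from the work of Koch and Tataru \cite{KT}, which accommodates both waves and slow components. The memory enters through an accretive operator acting on the time variable alone. This reduces the linear theory to resolvent estimates for $A$, based on the spectral cluster bounds of Smith and Sogge \cite{SmS}. A refinement of these estimates shows that waves do not refocus in a short time. We then count the concentration points of a solution, in the spirit of \cite{BG,BOU,TAO}, by comparison with the equation in $\R^3$. For uniqueness, we adapt an argument that Chen, Holmer and Shen \cite{CHS} used for the Schr\"odinger equation.

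\subsection*{Outline of the paper}
Sections 2 and 3 contain the hypotheses on the kernel and the functional setting, and Section 4 the results. The resolvent estimate is proved in Section 5 and applied to the linear problem in Section 6. Local and global solutions are constructed in Sections 7 and 8. Section 9 deals with uniqueness and continuous dependence.

\subsection*{Notation}
We write $\h=L^2(\Omega)$, $\h^1=H_0^1(\Omega)$ and $\h^{-1}=H^{-1}(\Omega)$, with $\|u\|=\|u\|_{L^2}$ and $\|u\|_1=\|\nabla u\|$. An interval $[\tau,T]$ is fixed throughout. The constants $C,c>0$, and those implicit in $\ls$, may depend on it and on $\Omega,\mu,f,g$. In a mixed norm such as $L^q_xL^2_t$, the norm on the right is taken first. We fix
$$q=11/2,\qquad q'=11/9.$$

Let $P_\la=\phi(\sqrt A/\la)$, $\la\in2^{\mathbb Z}$, be a Littlewood-Paley partition of the identity, with $\phi\in C_c^\infty(1/2,2)$. Only frequencies $\la\gtrsim1$ occur. We use the standard fact that, for $\chi$ in a bounded subset of $C_c^\infty(0,\infty)$, the kernel of $\chi(\sqrt A/\la)$ is bounded by $Ck_\la(x-y)$, where
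$$k_\la(x)=\la^3(1+\la|x|)^{-4}.$$
This yields the Bernstein inequalities, also for Banach-valued functions of $x$.

\section{The Memory Kernel}

\subsection{Assumptions}
We require the following.
\begin{itemize}
\item[{\bf (K1)}] For every $t$, the function $\mu_t:\R^+\to[0,\infty)$ is nonincreasing and summable.
\item[{\bf (K2)}] For every $[\tau,T]$ there is $M\ge0$ such that, whenever $\tau\le t\le t+h\le T$,
$$\mu_{t+h}(s+h)\le e^{Mh}\mu_t(s)\quad\text{for a.e. }s>0.$$
\item[{\bf (K3)}] The map $t\mapsto\mu_t$ is continuous with values in $L^1(\R^+)$, and its derivative $\dot\mu$ belongs to $L^1_{\rm loc}(\R;L^1(\R^+))$.
\end{itemize}
By {\bf (K3)}, the mass $\kappa(t)=\int_0^\infty\mu_t(s)\dd s$ is absolutely continuous, and for $t\in[\tau,T]$
\begin{equation}\label{major}
\mu_t\le\mu_\tau+\int_\tau^T|\dot\mu_y|\dd y\in L^1(\R^+).
\end{equation}

\subsection{Examples}
The hypotheses of \cite{CDGP} are: (M1), which is {\bf (K1)} plus absolute continuity in $s$; (M2), $\mu_t\le K_\tau(t)\mu_\tau$ for $t\geq\tau$, with $K_\tau$ locally summable; (M3), differentiability in $t$, with $\mu,\dot\mu$ locally bounded on $\R\times\R^+$; and (M4), $\dot\mu_t+\mu_t'\le M(t)\mu_t$, with $M$ locally bounded. Our {\bf (K2)} is (M4) integrated along the lines $t-s=\text{const}$. We do not use (M2), (M3) or the continuity in $s$. Conditions {\bf (K1)}-{\bf (K3)} hold in each of the following cases.

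\smallskip\noindent
$\bullet$ \emph{Any kernel satisfying {\rm (M1)-(M4)} with $\mu_t(0^+)<\infty$.} Indeed,
$$\int_0^\infty(\dot\mu_t)_+\dd s\le\mu_t(0^+)+M\kappa(t)\le\big[\mu_\tau(0^+)+M\kappa(\tau)\big]K_\tau(t),$$
and the integral of $(\dot\mu)_-$ over $[\tau,T]\times\R^+$ exceeds that of $(\dot\mu)_+$ by $\kappa(\tau)-\kappa(T)$. This includes the aging standard solid of \cite[Appendix]{CDGP}.

\smallskip\noindent
$\bullet$ \emph{Any time-independent kernel satisfying {\bf (K1)}}, possibly unbounded, discontinuous or zero.

\smallskip\noindent
$\bullet$ \emph{The rescaled kernels $\mu_t(s)=\ell(t)^{-2}\mu(s/\ell(t))$ of \cite[\S2.2]{CDGP}}, bounded or not. Here $\dot\mu_t=-(\dot\ell/\ell)(2\mu_t+s\mu_t')$, so that $\|\dot\mu_t\|_{L^1}\le3\kappa(t)|\dot\ell|/\ell$.

\section{Functional Spaces}

\subsection{Memory spaces}
Let $\M_t=L^2_{\mu_t}(\R^+;\h^1)$ and $\HH_t=\h^1\times\h\times\M_t$, and write $z(t)=(u(t),\pt u(t),\eta^t)$. We put $u(r)=u_\tau-\eta_\tau(\tau-r)$ for $r<\tau$, so that $\eta^t(s)=u(t)-u(t-s)$. For $\tau\le\theta\le t\le T$, define
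$$\Phi_\theta(t)=A^{-1}g+\int_{-\infty}^\theta\mu_t(t-r)u(r)\dd r.$$
On an interval $I=[\theta,\theta']$, equation \eqref{eq} becomes
\begin{equation}\label{eqB}
\ptt u+A\B_Iu+f(u)=A\Phi_\theta,
\end{equation}
where
$$\B_Iy(t)=(1+\kappa(t))y(t)-\int_\theta^t\mu_t(t-r)y(r)\dd r.$$
We norm $W^{1,1}(I;\h^1)$ by $\|\Phi\|_{W^{1,1}}=\sup_I\|\Phi\|_1+\int_I\|\pt\Phi\|_1\dd t$.

\begin{lemma}\label{hist}
Let $g\in\h^{-1}$ and $\eta_\tau\in\M_\tau$, and let $u:[\tau,T]\to\h^1$ be bounded and measurable. Then, for $\tau\le\theta\le t\le T$:
\begin{itemize}
\item[(i)] $\|\eta^t\|_{\M_t}\ls\|\eta^\theta\|_{\M_\theta}+\sup_{[\theta,t]}\|u\|_1$.
\item[(ii)] $\|\Phi_\theta-A^{-1}g\|_{W^{1,1}}\ls\|\eta^\theta\|_{\M_\theta}+\|u(\theta)\|_1$.
\item[(iii)] The set of all the values $\Phi_\theta(t)$ is precompact in $\h^1$.
\item[(iv)] If $u\in C^1([\theta,t],\h^1)$, then
$$\|\eta^t\|^2_{\M_t}\le\|\eta^\theta\|^2_{\M_\theta}+\int_\theta^t\big[M\|\eta^y\|^2_{\M_y}+2\langle\pt u(y),\eta^y\rangle_{\M_y}\big]\dd y.$$
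\end{itemize}
\end{lemma}

\begin{proof}
By {\bf (K2)}, $e^{-Mt}\mu_t(t-r)$ is nonincreasing in $t>r$. This gives (i). It also bounds the supremum and the total variation of $\Phi_\theta-A^{-1}g$ by $C\int_{-\infty}^\theta\mu_\theta(\theta-r)\|u(r)\|_1\dd r$. If $u|_{(-\infty,\theta)}$ is smooth and compactly supported, $\Phi_\theta$ belongs to $W^{1,1}$ by {\bf (K3)}, and (ii) follows by density.

Next, $\Phi_\theta(t)=\Phi_\tau(t)+\int_\tau^\theta\mu_t(t-r)u(r)\dd r$ is continuous in $(\theta,t)$ by {\bf (K3)}, whence (iii).

Point (iv) is the key inequality of \cite[Theorem 5.1]{CDGP}. In our setting, {\bf (K2)} gives
$$\|\eta^{y+h}\|^2_{\M_{y+h}}\le e^{Mh}\big[\|\eta^y\|^2_{\M_y}+2\langle u(y+h)-u(y),\eta^y\rangle_{\M_y}\big]+O(h^2),$$
and $y\mapsto\int_0^\infty\mu_y\eta^y\dd s$ is continuous in $\h^1$. Summing over fine partitions, we find that
$e^{-Mt}\|\eta^t\|^2_{\M_t}-2\int_\theta^te^{-My}\langle\pt u,\eta^y\rangle_{\M_y}\dd y$ is nonincreasing. This implies (iv).
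\end{proof}

\subsection{Space-time norms}
For a piecewise continuous function $y$ on $I=[\theta,\theta']$, let
$$\|y\|_\V=\sup_I|y|+\sup_{t_0<\dots<t_n}\Big(\sum_j|y(t_{j+1})-y(t_j)|^2\Big)^{1/2}.$$
Then $\V$ is an algebra containing the indicators of intervals. Extend $y$ by zero and set $\bar y(t)=\la\int_{t-1/\la}^ty$. Since $\|y-y(\cdot-h)\|^2_{L^2}\ls h\|y\|_\V^2$,
\begin{equation}\label{V1}
\|\bar y\|_\V+\la^{1/2}\|y-\bar y\|_{L^2(I)}+\la^{-1/2}\|\pt\bar y\|_{L^2(I)}\ls\|y\|_\V.
\end{equation}
Conversely, if $\pt y=y_1+y_2$, then
\begin{equation}\label{V2}
\|y\|_\V\ls|y(\theta)|+\la^{1/2}\|y\|_{L^2}+\la^{-1/2}\|y_1\|_{L^2}+\|y_2\|_{L^1}.
\end{equation}
To see this, estimate an increment over an interval shorter than $1/\la$ by integrating $\pt y$. For a longer interval, estimate each end value on the adjacent subinterval of length $1/\la$.

Let $\Ss(I)$ be the Banach space of the functions $u\in C(I,\h^1)\cap C^1(I,\h)$ such that $\|u\|^2_{\Ss}=\sum_\la e_\la(u)^2<\infty$, where
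$$e_\la(u)=\|P_\la u\|_{L^\infty_t\h^1}+\|P_\la\pt u\|_{L^\infty_t\h}+\la^{3/q-1/2}\|P_\la u\|_{L^q_x\V}.$$
This norm is monotone in $I$, continuous in the endpoints of $I$, and subadditive over adjacent intervals. The forces will lie in
$$\N(I)=L^1(I;\h)+\Y(I),\qquad\text{where}\quad\Y(I)=L^{6/5}_x\V.$$
Frequencies are summed by Hedberg's device \cite{HED}.

\begin{lemma}\label{hed}
Let $1\le p<2d$, and let $0\le g_\la\le m\la^{1/2}$ be functions on a measure space. Then
$$\int\Big(\sum_\la g_\la\Big)^{2d}\ls m^{2d-p}\sum_\la\la^{d-p/2}\int g_\la^p.$$
\end{lemma}

\begin{proof}
With $g_*=\sup_\la\la^{d/p-1/2}g_\la$, we have
$$\sum_\la g_\la\le\sum_\la\min\{m\la^{1/2},g_*\la^{1/2-d/p}\}\ls m^{1-p/2d}g_*^{p/2d},$$
and $g_*^p\le\sum_\la\la^{d-p/2}g_\la^p$.
\end{proof}

Take $d=3$ and $p=q$. Since $\|P_\la u\|_{L^\infty_x\V}\ls\la^{1/2}e_\la(u)$, we obtain
\begin{align}
\label{emb}
\|u\|_{L^6_x\V}&\ls\|u\|_\Ss,\\
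\label{refined}
\Big\|\sum_{\la\ge\la_0}P_\la u\Big\|^6_{L^6_xL^\infty_t}&\ls\|u\|_\Ss^q\Big(\sup_{\la\ge\la_0}\la^{-1/2}\|P_\la u\|_{L^\infty_{t,x}}\Big)^{6-q}.
\end{align}
Moreover,
\begin{equation}\label{dual}
\sum_\la\la^{1-6/q}\|P_\la F\|^2_{L^{q'}_x\V}\ls\|F\|^2_\Y.
\end{equation}
Indeed, $\|P_\la F\|_{L^{q'}_x\V}\ls\int\|F(x,\cdot)\|_\V\,(k_\la*h_\la)\dd x$ for some $h_\la\ge0$ with $\|h_\la\|_{L^q}=1$. It suffices to apply the lemma to $g_\la=c_\la\la^{1/2-3/q}k_\la*h_\la$, with $(c_\la)\in\ell^2$ nonnegative.

Finally, writing $u^*_I(x)=\sup_{t\in I}|u(t,x)|$, we measure concentration by
$$[u]_I=\inf_{K\ge0}\Big\{K|I|^{1/2}+\|(u_I^*-K)_+\|_{L^6}\Big\}.$$
This is a seminorm, and $[u]_I\ls\|u\|_{\Ss(I)}$. By \eqref{emb} and dominated convergence, for fixed $u\in\Ss(I)$ the quantity $[u]_J$ is monotone and continuous in $J\subset I$, and it tends to zero uniformly as $|J|\to0$.

\section{Statement of the Results}

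\noindent
Besides {\bf (K1)}-{\bf (K3)}, our standing assumptions are the following.

\smallskip\noindent
$\bullet$ The force $g$ belongs to $\h^{-1}$.

\smallskip\noindent
$\bullet$ The nonlinearity is $f=f_0+f_1$, with $f_0\in C^1(\R)$, $f_1\in C^2(\R)$ and
\begin{equation}\label{f1}
|f_0'(u)|\le C(1+|u|^2),\qquad|f_1''(u)|\le C(1+|u|^3).
\end{equation}
Moreover,
\begin{equation}\label{f2}
\liminf_{|u|\to\infty}\frac{f(u)}u>-\infty,\qquad\text{and}\qquad a=\lim_{|u|\to\infty}\frac{f(u)}{u^5}\quad\text{exists}.
\end{equation}

\smallskip
Necessarily $a\in[0,\infty)$. Every nonlinearity of \cite{CDGP} is allowed, with $f_1=0$. So are $|u|^{p-1}u$ for $1\le p\le5$, and all quintic polynomials with positive leading coefficient. Changing $g$ and $f_0$, we may assume that $f(0)=0$ and that $f_1$ vanishes on $[-1,1]$.

\begin{definition}[\cite{CDGP}]\label{defsol}
Let $z_\tau=(u_\tau,v_\tau,\eta_\tau)\in\HH_\tau$. A function $z(t)=(u(t),\pt u(t),\eta^t)$ is a \emph{solution} on $[\tau,T]$ if
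$$u\in L^\infty(\tau,T;\h^1),\qquad\pt u\in L^\infty(\tau,T;\h),\qquad\ptt u\in L^1(\tau,T;\h^{-1}),$$
conditions \eqref{eta}-\eqref{ic} hold, and \eqref{eq} holds in $\h^{-1}$ for a.e.\ $t$.
\end{definition}

We always take the representative for which $(u,\pt u)$ is weakly continuous in $\h^1\times\h$.

\begin{theorem}\label{main}
For every $T>\tau$ and $z_\tau\in\HH_\tau$, problem \eqref{eq}-\eqref{ic} has exactly one solution on $[\tau,T]$. It satisfies
$$u\in\Ss([\tau,T])\subset C([\tau,T],\h^1)\cap C^1([\tau,T],\h),$$
and $\sup_{t\in[\tau,T]}\|z(t)\|_{\HH_t}$ is bounded in terms of $\tau$, $T$ and $\|z_\tau\|_{\HH_\tau}$ only.
\end{theorem}

\begin{theorem}\label{lip}
Every point of $\HH_\tau$ has a neighborhood $\mathcal U$ such that any two solutions starting in $\mathcal U$ satisfy
$$\sup_{t\in[\tau,T]}\|z_1(t)-z_2(t)\|_{\HH_t}\le C_{\mathcal U}\|z_1(\tau)-z_2(\tau)\|_{\HH_\tau}.$$
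If $f_1''(u)=o(|u|^3)$ as $|u|\to\infty$, then $\mathcal U$ can be any bounded set.
\end{theorem}

Hence the problem generates a process $\HH_\tau\to\HH_t$ on time-dependent spaces. The case of a vanishing kernel is of independent interest.

\begin{corollary}\label{cor}
Let $\mu\equiv0$ and $g\in\h$. Then every solution belongs to $L^4(\tau,T;L^{12}(\Omega))$, with a norm bounded in terms of $T-\tau$ and $\|u_\tau\|_1+\|v_\tau\|$ only.
\end{corollary}

For the weakly damped equation in a domain, \cite{KSZ} points out that neither of these two conclusions was available at the quintic exponent. We also prove the unconditional uniqueness for the defocusing quintic equation in $\R^3$ (Lemma~\ref{flat}), which is listed as open in \cite{LMS}.

\begin{remark}\label{limits}
Three questions remain open. First, for kernels that are both unbounded and time-dependent, we do not know whether {\bf (K3)} can be replaced by (M1)-(M4), as it can for cubic $f$ by \cite{CDGP}. Second, we do not know whether the $C^2$ regularity of $f_1$ or the existence of the limit $a$ can be dropped. Third, at the critical exponent we do not prove that the Lipschitz constant is uniform on bounded sets, on which the past histories may concentrate.
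\end{remark}

\section{A Key Resolvent Estimate}

\noindent
Fix $\chi\in C_c^\infty(0,\infty)$. For $\omega\in\R$ and $\gamma\ge1$, set
$$\rho(\gamma)=(\gamma+i\omega-i\sqrt A)^{-1}\chi(\sqrt A/\la).$$

\begin{theorem}\label{res}
There is $\alpha\in(0,1)$ such that, uniformly in $\omega$ and $\la$,
\begin{align}
\label{res1}
\|\rho(\gamma)\|_{L^{q'}\to L^q}&\ls\la^{2-6/q},&&\gamma\ge1,\\
\label{res2}
\|\rho(\gamma_0)-\rho(\gamma_1)\|_{L^{q'}\to L^q}&\ls\la^{2-6/q}\Big(\frac1{\gamma_0}+\frac{\gamma_1}\la\Big)^\alpha,&&1\le\gamma_0\le\gamma_1\le\la.
\end{align}
\end{theorem}

The bound \eqref{res1} is essentially due to Cuenin \cite{CUE}. The gain in \eqref{res2} is what rules out refocusing, and our argument gives both. The input is the estimate of Smith and Sogge \cite{SmS}
\begin{equation}\label{cluster}
\|1_{[k,k+1]}(\sqrt A)\|_{L^2\to L^p}\ls(1+k)^{1-3/p},\qquad5\le p\le\infty.
\end{equation}

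Assume for the moment that $\omega\sim\la$ and $1\le\gamma\le\la$. Put
$$\zeta=\omega-i\gamma,\qquad\Rs=(A-\zeta^2)^{-1},\qquad\vartheta=\frac1\gamma+\frac\gamma\la.$$
The spectral theorem, and the Cauchy-Schwarz inequality over the clusters in \eqref{cluster}, give for $5\le p\le\infty$
\begin{equation}\label{Rb}
\|\Rs\|_{L^2\to L^2}\ls\frac1{\la\gamma},\qquad\|A\Rs\|_{L^2\to L^2}\ls\frac\la\gamma,\qquad\|\Rs\|_{L^2\to L^p}\ls\frac{\la^{-3/p}}{\gamma^{1/2}}.
\end{equation}
By duality, the last bound also holds from $L^{p'}$ to $L^2$. In particular, the kernels of $\Rs^2$ and $\Rs^3$ are bounded by $C/\gamma$ and $CS$ respectively, where $S=\la^{-1}\gamma^{-2}$.

\begin{lemma}\label{tube}
We have $|\Rs^3(x,y)|\ls S\vartheta^{1/17}$ for all $x,y\in\Omega$.
\end{lemma}

\begin{proof}
Fix $x,y$, let $h=\Rs^3(\cdot,y)$, and write $|h(x)|=\xi S$, so that $\xi\ls1$. We show that $h$ varies slowly along a curve through $x$, and compare this with its $L^6$ norm. By \eqref{Rb}, the identity $Ah=\zeta^2h+\Rs^2(\cdot,y)$, and the elliptic estimate $\|\nabla h\|_{L^\infty}\ls\la\|h\|_{L^\infty}+\la^{-1}\|Ah\|_{L^\infty}$,
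\begin{equation}\label{hb}
\|h\|_{L^6}\ls\la^{-1/2}S,\qquad\|\nabla h\|_{L^\infty}\ls\la S.
\end{equation}

Every point of $\overline\Omega$ admits two functions in $C^\infty(\overline\Omega)$ with zero normal derivative on $\partial\Omega$ and independent gradients at that point. At a boundary point, extend two tangential coordinates as constants along the normals and cut off. By compactness, finitely many pairs suffice. A suitable unit linear combination of one pair is a function $b$ such that
$$\partial_nb|_{\partial\Omega}=0,\qquad b(x)=b(y),\qquad|\nabla b(x)|\ge c,\qquad\|b\|_{C^4}\le C.$$
Let $B_1=[A,b]=-2\nabla b\cdot\nabla-\Delta b$. Since $\nabla b$ is tangent to $\partial\Omega$, the operator $B_1$ maps $D(A^{3/2})$ into $D(A)$, and $B_2=[A,B_1]$ is a differential operator of second order. We have $[\Rs,b]=-\Rs B_1\Rs$ and, on $\h^1$, $[\Rs,B_1]=-\Rs B_2\Rs$. Therefore
$$[\Rs^2,b]=-2B_1\Rs^3+2\Rs B_2\Rs^3+\Rs^2B_2\Rs^2.$$
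By \eqref{Rb}, the last two terms have norm $O(\gamma^{-3})$ from $L^1$ to $L^\infty$. Since $S\le\gamma^{-3}$, we deduce
$$|\nabla b\cdot\nabla h|\ls\gamma^{-1}|b-b(y)|+\gamma^{-3}\quad\text{in }\overline\Omega.$$

Let $N=c_0(\xi/\vartheta)^{1/2}$, with $c_0$ small. If $N<1$, then $\xi\ls\vartheta\le2$ and we are done. Otherwise, follow the flow of $\nabla b$ from $x$ for a time $N/\la\ls c_0$. The resulting curve stays in $\overline\Omega$, has diameter $\gtrsim N/\la$, and $|b-b(y)|\ls N/\la$ on it. Along the curve, $h$ thus varies by at most
$$CS\big(N^2\gamma/\la+N/\gamma\big)\le CSN^2\vartheta\le\xi S/2.$$
By \eqref{hb}, $|h|\ge\xi S/4$ within distance $c\xi/\la$ of the curve. This set has measure $\gtrsim N\xi^2\la^{-3}$. The $L^6$ bound in \eqref{hb} then gives $\xi^8N\ls1$, that is, $\xi^{17}\ls\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
For $\gamma\gtrsim\la$ the multiplier $\rho$ is smooth at scale $\la$, so that
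\begin{equation}\label{large}
\|\partial_\gamma^j\rho\|_{L^{q'}\to L^q}\ls\la^{3-6/q}\gamma^{-1-j},\qquad j=0,1.
\end{equation}
For $1\le\gamma\le\la$ we claim that, with $\alpha=1/187$,
\begin{equation}\label{second}
\|\partial^2_\gamma\rho\|_{L^{q'}\to L^q}\ls\la^{2-6/q}\gamma^{-2}\vartheta^\alpha.
\end{equation}
If $\omega/\la$ lies outside a fixed compact neighborhood of $\operatorname{supp}\chi$ in $(0,\infty)$, the multiplier is again smooth and the norm is $O(\la^{-6/q})$, which suffices. Otherwise, $\partial_\gamma^2\rho$ is a constant multiple of $\Rs^3(\zeta+\sqrt A)^3\chi(\sqrt A/\la)$, where the factor following $\Rs^3$ has norm $O(\la^3)$ on every $L^p$. By \eqref{Rb}, $\|\Rs^3\|_{L^{5/4}\to L^5}\ls\la^{-6/5}S$. Interpolation with Lemma~\ref{tube} proves \eqref{second}.

Integrating \eqref{second} from $\gamma$ to $\la$ and using \eqref{large}, we get
$$\|\partial_\gamma\rho\|_{L^{q'}\to L^q}\ls\la^{2-6/q}\gamma^{-1}\big[\gamma^{-\alpha}+(\gamma/\la)^\alpha\big].$$
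A second integration gives \eqref{res2}. Together with \eqref{large}, it also gives \eqref{res1}.
\end{proof}

\section{The Linear Problem}

\subsection{Passive operators}
For an absolutely continuous $k_0:\R\to\R$, let $|k_0|_*=\sup|k_0|+\|\pt k_0\|_{L^1}$. Let $\mathfrak A$ be the set of the operators
$$\K y(t)=k_0(t)y(t)+\int_0^\infty k(t,s)y(t-s)\dd s$$
with $\|\K\|_{\mathfrak A}=|k_0|_*+\int_0^\infty|k(\cdot,s)|_*\dd s<\infty$. As $|\cdot|_*$ is submultiplicative and translation invariant, $\mathfrak A$ is a Banach algebra. We have $|\K y|\le\varpi*|y|$ for a positive measure $\varpi$ of mass at most $\|\K\|_{\mathfrak A}$.

Functions on an interval $I$ are extended by zero. Then $\K$ is bounded on $L^p(I)$ and on $\V$. For Banach-valued $y\in W^{1,1}(I)$ and any constant $\nu$, the commutator $[\pt,\K]y=\pt(\K y)-\K\pt y$ satisfies
\begin{equation}\label{comm}
\|[\pt,\K]y\|_{L^1(I)}\le2\|\K-\nu\|_{\mathfrak A}\sup_I|y|.
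\end{equation}
Indeed, it consists of the $t$-derivatives of the coefficients and of the term $k(t,t-\theta)y(\theta)$, where $\theta=\min I$. The transpose of $\K$ becomes, after time reversal, the operator $\widetilde\K\in\mathfrak A$ with coefficients $k_0(-t)$ and $k(s-t,s)$.

\begin{definition}
An operator $\B\in\mathfrak A$ is \emph{$\eps$-passive} if there are a constant $\nu\ge1$, with $\nu^2\le1+\max_{[\tau,T]}\kappa$, and a function $\beta\ge0$ such that $\|\B-\nu^2\|_{\mathfrak A}\le\eps$, $\|\beta\|_{L^1(\R)}\le\eps$ and
\begin{equation}\label{pass}
\re\int_\R\pt y\,\overline{\B y}\dd t\ge-\int_\R\beta|y|^2\dd t,\qquad\forall y\in W^{1,1}(\R).
\end{equation}
\end{definition}

If $\B$ is $\eps$-passive, then $\widetilde\B$ is $2\eps$-passive. Indeed, let $\check y(t)=y(-t)$, and let $\dot\B$ have the $t$-derivatives of the coefficients of $\B$. An integration by parts gives
$$\re\int\pt y\,\overline{\widetilde\B y}=\re\int\pt\check y\,\overline{\B\check y}+\re\int\dot\B\check y\,\overline{\check y},$$
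and the last term is controlled by Young's inequality.

\begin{lemma}\label{isp}
For $I=[\theta,\theta']\subset[\tau,T]$, the operator $\B_I$ coincides on $I$ with an $\eps$-passive operator, where $\nu^2=1+\kappa(\theta)$ and $\eps\to0$ uniformly as $|I|\to0$.
\end{lemma}

\begin{proof}
For $t\in I$, let $k(t,s)=\mu_t(s)1_{\{s<|I|\}}$ and $k_1(t)=1+\int_{|I|}^\infty\mu_t\dd s$. Extend both as constants in $t$ on each side of $I$. With $\eta(t,s)=y(t)-y(t-s)$, set $\B y=k_1y+\int_0^\infty k\eta\dd s$. The smallness of $\|\B-\nu^2\|_{\mathfrak A}$ follows from {\bf (K3)} and \eqref{major}. For $y\in C_c^1(\R)$ we have $\pt y=(\pt+\partial_s)\eta$, hence
$$2\re\int\pt y\,\overline{\B y}=-\int\pt k_1|y|^2-\iint\pt k\,|\eta|^2+\iint k\,\partial_s|\eta|^2.$$
The last integral is nonnegative, because $k(t,\cdot)$ is nonincreasing and $\eta(t,0)=0$. So \eqref{pass} holds, by density, with
$$\beta(t)=|\pt k_1(t)|+\int_0^\infty\big[|\pt k(t,s)|+|\pt k(t+s,s)|\big]\dd s.\qedhere$$
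\end{proof}

\subsection{The linear estimates}
In the rest of this section, $\B$ is $\eps$-passive with $\eps$ sufficiently small, and $I=[\theta,\theta']$ has length $|I|\le\eps^2$. The binomial series defines $\Q=\B^{1/2}\in\mathfrak A$, and $\|\Q^{\pm1}-\nu^{\pm1}\|_{\mathfrak A}\ls\eps$. We consider
\begin{equation}\label{lin}
\ptt u+A\B u=F+A\Phi\quad\text{on }I.
\end{equation}
On each eigenfunction of $A$ this is a scalar Volterra equation, so the Cauchy data determine a unique solution. We call it $GF$ when the data and $\Phi$ vanish.

\begin{theorem}\label{linear}
Let $D=\|u(\theta)\|_1+\|\pt u(\theta)\|+\|\Phi\|_{W^{1,1}}$.
\begin{itemize}
\item[(i)] We have $\|u\|_{\Ss(I)}\ls D+\|F\|_{\N(I)}$.
\item[(ii)] We have $\|\Q u-\Q^{-1}\Phi\|_{L^8(I\times\Omega)}\ls D+\|F\|_{L^1_t\h}$.
\item[(iii)] If $F$ vanishes on $[t_0-(N+1)/\la,t_0]\subset I$, with $N\ge2$, then on $J=[t_0-1/\la,t_0]$
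$$\la^{3/q-1}\|P_\la\pt GF\|_{L^q_xL^2_t(J)}\ls\big(N^{-\alpha/2}+\eps^\alpha+N\eps\big)\|F\|_\Y.$$
\end{itemize}
\end{theorem}

We first treat an equation of first order at a single frequency. Put
$$\|w\|_Z=\|w\|_{L^\infty_t\h}+\la^{3/q-1}\|w\|_{L^q_xL^2_t},\qquad\|H\|_*=\la^{1-3/q}\|H\|_{L^{q'}_xL^2_t}.$$

\begin{lemma}\label{first}
Let $w,H_1,H_2$ be spectrally localized to $\sqrt A\sim\la$, and let
\begin{equation}\label{fo}
\pt w-i\sqrt A\,\Q w=H_1+H_2\quad\text{on }I.
\end{equation}
Then
\begin{equation}\label{Z}
\|w\|_Z\ls\|w(\theta)\|+\|H_1\|_{L^1_t\h}+\|H_2\|_*.
\end{equation}
If moreover $w(\theta)=0$, $H_1=0$, and $H_2$ vanishes on $[t_0-N/\la,t_0]\subset I$, with $N\geq2$, then
\begin{equation}\label{far}
\la^{3/q-1}\|w\|_{L^q_xL^2_t(J)}\ls\big(N^{-\alpha/2}+\eps^\alpha+N\eps\big)\|H_2\|_*.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: passivity of the square root.} Let $v\in W^{1,1}(\R)$, $p\ge0$ and $y=(\B+p)^{-1}v$. The Neumann series gives $|y|\le(1+p)^{-1}\varpi*|v|$, with a measure $\varpi$ of mass at most $2$ independent of $p$. By \eqref{pass},
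$$\re\int\pt y\,\bar v=\re\int\pt y\,\overline{\B y}\ge-\frac2{(1+p)^2}\int\beta\,\big(\varpi*|v|^2\big).$$
Now $\Q^{-1}=\frac1\pi\int_0^\infty(\B+p)^{-1}p^{-1/2}\dd p$. Integrating in $p$ and setting $w=\Q^{-1}v$, we find a new weight $\beta\ge0$, with $\|\beta\|_{L^1}\ls\eps$, such that
\begin{equation}\label{passQ}
\re\int_\R(\pt w+\beta\Q w)\overline{\Q w}\dd t\ge0.
\end{equation}
By truncation, this extends to $w\in L^2\cap L^\infty$ with $\pt w\in L^1+L^2$. It also holds for Hilbert-valued $w$.

Given $w$ on $[\theta,t]$ with $w(\theta)=0$, apply \eqref{passQ} to the extension of $w$ that drops linearly to zero on $[t,t+h]$, and let $h\to0$. Since $\Q=\nu+O(\eps)$,
\begin{equation}\label{en}
\re\int_\theta^t\langle\pt w+\beta\Q w,\Q w\rangle\ge\frac\nu2\|w(t)\|^2-C\eps\sup_{[\theta,t]}\|w\|^2.
\end{equation}
Multiplying \eqref{fo} by $\Q w$, we obtain in particular
\begin{equation}\label{L1}
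\|w\|_{L^\infty_t\h}\ls\|H_1\|_{L^1_t\h}\qquad\text{if }w(\theta)=0\text{ and }H_2=0.
\end{equation}

\smallskip\noindent
\emph{Step 2: a damped problem.} Define $\Lambda(\Q w)=\pt w+\beta\Q w$ on the scalar functions $w\in L^2\cap L^\infty(\R)$ for which the right-hand side is in $L^2(\R)$. By \eqref{passQ}, $\Lambda$ is accretive on $L^2(\R)$. For $\gamma\ge1$, the equation $(\Lambda+\gamma)\Q w=H$ reads
$$w=(\pt+\gamma\nu)^{-1}\big[H-\gamma(\Q-\nu)w-\beta\Q w\big],$$
and is solved by contraction in the norm $\|w\|_{L^\infty}+\gamma^{1/2}\|w\|_{L^2}$. Hence $\Lambda$ is maximal accretive. These resolvents are causal, and so is the contraction semigroup $e^{-s\Lambda}$.

By the dilation theorem \cite{NF}, $e^{-s\Lambda}$ is the compression of a unitary group. By the spectral theorem, we may realize this group as multiplication by $e^{-is\omega}$ on a space $L^2(X)$, for a real function $\omega$ on $X$. Thus $(\Lambda+\gamma-i\sqrt A)^{-1}$ is the compression of $(\gamma+i\omega-i\sqrt A)^{-1}$. Since $q'\le2\le q$, Minkowski's inequality gives
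$$L^{q'}_xL^2(X)\subset L^2(X;L^{q'}_x),\qquad L^2(X;L^q_x)\subset L^q_xL^2(X).$$
Therefore both estimates of Theorem~\ref{res} hold from $L^{q'}_xL^2_t$ to $L^q_xL^2_t$, with $\Lambda$ in place of $i\omega$.

The function $w_\gamma=\Q^{-1}(\Lambda+\gamma-i\sqrt A)^{-1}H_2$ solves
\begin{equation}\label{damp}
\pt w_\gamma+(\beta+\gamma)\Q w_\gamma-i\sqrt A\,\Q w_\gamma=H_2,\qquad w_\gamma(\theta)=0.
\end{equation}
Its $L^q_xL^2_t$ norm is controlled by \eqref{res1}. By \eqref{en},
$\|w_\gamma\|^2_{L^\infty_t\h}\ls\|H_2\|_{L^{q'}_xL^2_t}\|w_\gamma\|_{L^q_xL^2_t}$. Altogether,
\begin{equation}\label{wg}
\|w_\gamma\|_Z\ls\|H_2\|_*,\qquad\gamma\ge1.
\end{equation}

\smallskip\noindent
\emph{Step 3: proof of \eqref{Z}.} Let $w(\theta)=0$, $H_1=0$ and $\gamma_0=1/\eps$. The difference $w-w_{\gamma_0}$ solves \eqref{fo} with the force $(\beta+\gamma_0)\Q w_{\gamma_0}$, whose norm in $L^1_t\h$ is $O(\eps)\|H_2\|_*$. By \eqref{L1}, $\|w\|_{L^\infty_t\h}\ls\|H_2\|_*$.

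This bound and \eqref{L1} also hold for the transposed equation, which after time reversal is \eqref{fo} with $\widetilde\Q=\widetilde\B^{1/2}$. By duality they give \eqref{Z} in the case $H_2=0$. (A test function may be localized to a slightly wider frequency window.) Applying this case to the difference above, we get
\begin{equation}\label{close}
\|w-w_{\gamma_0}\|_Z\ls\eps\|H_2\|_*.
\end{equation}
Together with \eqref{wg}, this completes the proof of \eqref{Z}.

\smallskip\noindent
\emph{Step 4: proof of \eqref{far}.} Normalize $\|H_2\|_*=1$, and let $\gamma_1=\la/\sqrt N$. Since $\la\ge N/|I|$, we have $\gamma_0\le\gamma_1\le\la$. By \eqref{close} and \eqref{res2},
$$\la^{3/q-1}\|w-w_{\gamma_1}\|_{L^q_xL^2_t}\ls\eps^\alpha+N^{-\alpha/2}.$$
On $[t_0-N/\la,t_0]$, equation \eqref{damp} reads
$$(\pt+\nu\gamma_1-i\nu\sqrt A)w_{\gamma_1}=-\beta\Q w_{\gamma_1}-(\gamma_1-i\sqrt A)(\Q-\nu)w_{\gamma_1}.$$
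By \eqref{wg}, the right-hand side is $O(N\eps)$ in $L^1_t\h$ on this interval. So $\|w_{\gamma_1}(t)\|\ls e^{-(N-1)/\sqrt N}+N\eps$ for $t\in J$, and Bernstein's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Write $F=F_1+F_2$, with $F_1\in L^1_t\h$ and $F_2\in\Y$. Apply $P_\la$ to \eqref{lin}, omit it from the notation, and call
$$d_\la=\|u(\theta)\|_1+\|\pt u(\theta)\|+\|\Phi\|_{W^{1,1}}+\|F_1\|_{L^1_t\h}+\la^{1/2-3/q}\|F_2\|_{L^{q'}_x\V}.$$
By Minkowski's inequality and \eqref{dual}, the $\ell^2$ norm of $(d_\la)$ is bounded by $C(D+\|F_1\|_{L^1_t\h}+\|F_2\|_\Y)$. With the time average $\bar F_2$ of \eqref{V1}, define
$$\Psi=\Phi+A^{-1}\bar F_2,\qquad\sigma=\Q u-\Q^{-1}\Psi,\qquad w=\pt u+i\sqrt A\,\sigma.$$
Then
$$\pt\sigma=\Q\pt u-\Q^{-1}A^{-1}\pt\bar F_2+E,$$
where $E=[\pt,\Q]u-[\pt,\Q^{-1}]\Psi-\Q^{-1}\pt\Phi$. Consequently $w$ solves \eqref{fo} with
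$$H_1=F_1+i\sqrt A\,E,\qquad H_2=F_2-\bar F_2-i\Q^{-1}A^{-1/2}\pt\bar F_2.$$
By \eqref{V1}, \eqref{comm} and Bernstein's inequality,
\begin{gather*}
\|\Psi\|_{L^\infty_t\h^1}+\la^{3/q-1/2}\|\Psi\|_{L^q_x\V}+\|H_2\|_*\ls d_\la,\\
\|E\|_{L^1_t\h^1}\ls d_\la+\eps\|u\|_{L^\infty_t\h^1}.
\end{gather*}
Since $\pt u$ and $\sqrt A\,\sigma$ are the real and imaginary parts of $w$, and $u=\Q^{-1}\sigma+\B^{-1}\Psi$, we have $\|u\|_{L^\infty_t\h^1}\ls\|w\|_Z+d_\la$. For small $\eps$, estimate \eqref{Z} therefore gives $\|w\|_Z\ls d_\la$.

Now apply \eqref{V2} to $\sigma(x,\cdot)$, with $y_2=E$, and take the $L^q_x$ norm. By Bernstein's inequality each of the four terms is $O(\la^{1/2-3/q}d_\la)$, so that
\begin{equation}\label{sig}
\|\sigma\|_{L^q_x\V}+\la^{1/2}\|\sigma\|_{L^q_xL^2_t}\ls\la^{1/2-3/q}d_\la.
\end{equation}
Hence $e_\la(u)\ls d_\la$, which proves (i).

For (ii), take $F_2=0$. From \eqref{sig} we infer $\|\sigma\|_{L^\infty_{t,x}}\ls\la^{1/2}d_\la$ and
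$$\la\|\sigma\|^6_{L^6_{t,x}}\le\la\|\sigma\|^4_{L^6_xL^\infty_t}\|\sigma\|^2_{L^6_xL^2_t}\ls d_\la^6.$$
It remains to use Lemma~\ref{hed} on $I\times\Omega$, with $d=4$ and $p=6$.

In case (iii) we have $F=F_2$, $w(\theta)=0$ and $\|H_1\|_{L^1_t\h}\ls\eps d_\la$. Replacing $\Q^{-1}$ by $\nu^{-1}$ in $H_2$ produces an error $O(\eps d_\la)$ in the norm $\|\cdot\|_*$, and the resulting force vanishes on $[t_0-N/\la,t_0]$. We apply \eqref{far} to this force and \eqref{Z} to the errors.
\end{proof}

\section{Local Solutions}

\noindent
We call a solution on an interval $I$ \emph{regular} if $u\in\Ss(I)$. By Lemma~\ref{isp}, Theorem~\ref{linear} applies to $\B_J$ and to its transpose on all the intervals $J\subset[\tau,T]$ shorter than a fixed length. All the linear estimates below are used on such intervals.

\begin{lemma}\label{pot}
Let $u,v\in\Ss(J)$ have norm at most $r$, where $r\ge1$, and let $W=\int_0^1f'(v+y(u-v))\dd y$, so that $f(u)-f(v)=W(u-v)$. Then
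\begin{equation}\label{W1}
\|W\psi\|_{\N(J)}\ls r^2\big(|J|+[u]_J^2+[v]_J^2\big)\|\psi\|_{\Ss(J)}.
\end{equation}
If $f_1''(u)=o(|u|^3)$, then for every $\eps>0$
\begin{equation}\label{W2}
\|W\psi\|_{\N(J)}\le\big(C_\eps r^2|J|+\eps r^4\big)\|\psi\|_{\Ss(J)}.
\end{equation}
\end{lemma}

\begin{proof}
Split $W=W_0+W_1$ according to $f=f_0+f_1$. The norm of $W_0$ in $L^\infty_tL^3_x$ is $O(r^2)$, so $W_0\psi$ is estimated in $L^1_t\h$. Let $m=u_J^*+v_J^*$ and $n(x)=\|u(x,\cdot)\|_\V+\|v(x,\cdot)\|_\V$. Then $m\le n$, $\|n\|_{L^6}\ls r$, and by \eqref{f1}
$$|W_1|\ls m^4,\qquad\|W_1(x,\cdot)\|_\V\ls m^3n.$$
We estimate $W_1\psi$ in $L^1_t\h$ on the set $\{m\le2K\}$, where $|W_1|\ls K^2m^2$. We estimate it in $\Y$ on the complement, where $m\le2(m-K)_+$. This yields
$$\|W_1\psi\|_\N\ls\big(r^2K^2|J|+r\|(m-K)_+\|^3_{L^6}\big)\|\psi\|_\Ss,$$
and \eqref{W1} follows by optimizing in $K$. If $f_1''(u)=o(|u|^3)$, we can move a compactly supported part of $f_1$ into $f_0$ so that $\sup|f_1''(u)|/|u|^3$ is as small as we please. Taking $K=0$ gives \eqref{W2}.
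\end{proof}

In particular, two regular solutions with the same data coincide: apply Theorem~\ref{linear} and \eqref{W1} to their difference on successive small intervals.

\begin{lemma}\label{local}
For every $R$ there are $r=r(R)$ and $\delta_0=\delta_0(R)>0$ with the following properties. Let $\|z(\theta)\|_{\HH_\theta}\le R$, with $\theta<T$.
\begin{itemize}
\item[(i)] A regular solution exists on some interval $[\theta,\theta']$.
\item[(ii)] If $u$ is a regular solution on $J=[\theta,\theta']$, with $|J|\le\delta_0^2$ and $[u]_J\le\delta_0$, then $\|u\|_{\Ss(J)}\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
Equation \eqref{eqB} reads $u=v-Gf(u)$, where $v$ solves the linear problem with the same data. By Lemma~\ref{hist} and Theorem~\ref{linear}, $\|v\|_\Ss\le r/4$ for some $r=C(1+R)$. Take $\delta_0$ small in terms of $r$, and then $J$ so short that $|J|\le\delta_0^2$ and $[v]_J\le\delta_0$. By \eqref{W1}, the map $u\mapsto v-Gf(u)$ is a contraction of the ball $\|u-v\|_{\Ss(J)}\le\delta_0$. This proves (i).

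For (ii), the function $y(t)=\|u\|_{\Ss([\theta,t])}$ is continuous, and $y(\theta^+)\le r/4$ by \eqref{W1}. As long as $y\le r$, we have $y\le r/4+Cr^3\delta_0^2\le r/2$.
\end{proof}

\begin{lemma}\label{stab}
Let $u$ be a regular solution on $I=[\theta,\theta']$. Consider a datum $\tilde z(\theta)\in\HH_\theta$ and a nonlinearity $\tilde f=f_0+\tilde f_1$, where $\tilde f_1$ vanishes on $[-1,1]$ and satisfies \eqref{f1} with a given constant. If
$$\omega=\|\tilde z(\theta)-z(\theta)\|_{\HH_\theta}+\|\tilde f(u)-f(u)\|_{\N(I)}$$
is small enough, the corresponding problem has a regular solution on $I$, and
$$\|\tilde u-u\|_{\Ss(I)}+\sup_{t\in I}\|\tilde z(t)-z(t)\|_{\HH_t}\le C\omega.$$
The threshold and the constant are locally uniform with respect to $u\in\Ss(I)$.
\end{lemma}

\begin{proof}
Split $I$ into finitely many intervals $J$ on which $|J|+[u]_J^2$ is small in terms of $\|u\|_{\Ss(I)}$. The same partition works for all the functions close to $u$ in $\Ss(I)$. On the first interval, \eqref{W1} shows that $\tilde u\mapsto\tilde v-G\tilde f(\tilde u)$ is a $\frac12$-contraction on a small ball about $u$. It moves the center by at most $C\omega$, so it has a fixed point within $2C\omega$ of $u$. Lemma~\ref{hist}(i) bounds the difference of the data for the next interval, and we iterate.
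\end{proof}

\begin{lemma}\label{energy}
A regular solution on $[\theta,\theta']\subset[\tau,T]$ satisfies $\sup_t\|z(t)\|_{\HH_t}\le C$, where $C$ depends only on a bound for $\|z(\theta)\|_{\HH_\theta}$.
\end{lemma}

\begin{proof}
Let $\mathcal F(u)=\int_0^uf$ and $\mathcal E(t)=\|z(t)\|^2_{\HH_t}+2\int_\Omega\mathcal F(u(t))\dd x-2\langle g,u(t)\rangle$. We claim that
\begin{equation}\label{EI}
\mathcal E(t)\le\mathcal E(\theta)+M\int_\theta^t\|\eta^y\|^2_{\M_y}\dd y.
\end{equation}
If $f$ has cubic growth, then $f(u)\in L^\infty_t\h$. In this case we project \eqref{eq} on the first $n$ eigenfunctions, multiply by the projection of $\pt u$, use Lemma~\ref{hist}(iv), and let $n\to\infty$.

In general, set $f^k(u)=f_0(u)+\chi(u/k)f_1(u)$, with $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. These functions have cubic growth and satisfy \eqref{f1} uniformly. By \eqref{emb}, $\|f^k(u)-f(u)\|_\Y\to0$, since the difference vanishes where $u^*\le k$. By Lemma~\ref{stab}, the corresponding solutions $u^k$ converge to $u$ in $\Ss$, and \eqref{EI} passes to the limit.

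Finally, $\mathcal F(u)\ge-C(1+u^2)$ by \eqref{f2}, and $\frac{\rm d}{{\rm d}t}\|u\|^2\ls\|z\|^2_{\HH_t}$. The Gronwall lemma gives the conclusion.
\end{proof}

\section{Global Existence}

\noindent
The main step is a bound on the number of times a solution can concentrate.

\begin{theorem}\label{count}
For every $R$ and $0<\delta\le\delta_0(R)$ there is an integer $L$ with the following property. For each compact set $\mathcal K\subset\h^1$ there is $T_0\in(0,\delta^2]$ such that, if $u$ is a regular solution on $I=[\theta,\theta']\subset[\tau,T]$ with
$$|I|\le T_0,\qquad\sup_{t\in I}\|z(t)\|_{\HH_t}\le R,\qquad\Phi_\theta(I)\subset\mathcal K,$$
then $I$ is the union of at most $L$ intervals $J$ with $[u]_J\le\delta$. In particular, $\|u\|_{\Ss(I)}\le Lr(R)$.
\end{theorem}

\subsection{The limit equation}
With $\nu$ as in Section 6 and $a\ge0$ as in \eqref{f2}, consider
\begin{equation}\label{nlw}
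\ptt U-\nu^2\Delta U+aU^5=0\quad\text{in }\R^3.
\end{equation}
We use the following theorem of Shatah and Struwe \cite{SS} and Bahouri and G\'erard \cite{BG} (see also \cite{TAO}). Every datum of norm at most $R$ in $\dot H^1\times L^2$ generates a global \emph{strong solution}, continuous in $\dot H^1\times L^2$, whose norm in $L^5(\R;L^{10})$ is bounded by a constant $C_R$. By the Strichartz estimates in $\R^3$, the same is true of its norms in $L^4_tL^{12}_x$ and $L^8_{t,x}$.

\begin{lemma}\label{flat}
Every distributional solution of \eqref{nlw} on an interval, with $(U,\pt U)$ bounded in $\dot H^1\times L^2$, is a strong solution.
\end{lemma}

\begin{proof}
We follow the idea of \cite{CHS}. Work on $[t_0,t_1]$, where $(U,\pt U)$ is weakly continuous and bounded by $R$. Let $U^\theta$ equal $U$ up to time $\theta$, and the strong solution with data $(U(\theta),\pt U(\theta))$ afterwards. For $\theta<\theta'$, the difference $w=U^{\theta'}-U^\theta$ vanishes before $\theta$. After $\theta'$,
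$$\|(U^{\theta'})^5-(U^\theta)^5\|_{L^{6/5}}\ls\big(\|U^{\theta'}\|^4_{L^{12}}+\|U^\theta\|^4_{L^{12}}\big)\|w\|_{L^2}.$$
As $L^{6/5}\subset\dot H^{-1}$, the energy estimate in $L^2\times\dot H^{-1}$ and the Gronwall lemma give
\begin{equation}\label{chs}
\|U^{\theta'}-U^\theta\|_{L^\infty_tL^2_x}\le C_R\int_\theta^{\theta'}\|U^5-(U^\theta)^5\|_{L^{6/5}}\dd t.
\end{equation}
The right-hand side is $O(\theta'-\theta)$. It is $o(\theta'-\theta)$ as $\theta'\downarrow\theta$ whenever $\theta$ is a Lebesgue point of $U^5\in L^\infty_tL^{6/5}_x$, because $U^\theta(t)\to U(\theta)$ in $L^6$ as $t\downarrow\theta$. So the map $\theta\mapsto U^\theta-U^{t_0}$ is Lipschitz, with zero right derivative almost everywhere. It is therefore constant, and $U=U^{t_1}=U^{t_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
Suppose that, for some integer $L$ and some $\mathcal K$, no $T_0$ works. Then there are regular solutions $u_n$, satisfying the hypotheses, on intervals $I_n$ with $|I_n|\to0$, where $I_n$ consists of $L$ consecutive intervals $J_n^k$ with $[u_n]_{J_n^k}=\delta$. We must bound $L$ in terms of $R$ and $\delta$. In this proof, $c$ and $C_R$ depend on $R,\delta$, but not on $L$ or $\mathcal K$. We pass to subsequences without mention.

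Let $\B_n,\Q_n,G_n,\Phi_n$ be the objects associated with $I_n$, so that $\eps_n\to0$ and $\nu_n\to\nu$. By Lemma~\ref{local}, $u_n$ has norm at most $r$ in each $\Ss(J_n^k)$. We decompose
$$u_n=v_n+G_nF_n,\qquad F_n=-f_1(u_n).$$
The sequence $F_n$ is bounded in $\Y(I_n)$, by a constant depending on $L$. The function $v_n$ solves \eqref{lin} with the data of $u_n$, with $\Phi=\Phi_n$ and with the force $-f_0(u_n)$, which tends to zero in $L^1_t\h$. By Theorem~\ref{linear},
\begin{equation}\label{vn}
\|v_n\|_{\Ss(I_n)}+\|\Q_nv_n-\Q_n^{-1}\Phi_n\|_{L^8(I_n\times\Omega)}\le C_R.
\end{equation}

\smallskip\noindent
\emph{Step 1: each interval contains a bubble.} Let $u=u_n$ and $J=J_n^k$. By Bernstein's inequality, $\sum_{\la<\la_0}|P_\la u|\le K:=CR\la_0^{1/2}$. Choose $\la_0$ so that $K|J|^{1/2}=\delta/2$. As $[u]_J=\delta$, the remaining frequencies have norm at least $\delta/2$ in $L^6_xL^\infty_t(J)$. By \eqref{refined}, there are $\la\ge\la_0$, $t\in J$ and $x\in\Omega$ with
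$$|P_\la u(t,x)|\ge c\la^{1/2},\qquad\la|J|\ge c.$$
The decay of $k_\la$ and the $L^6$ bound on $u(t)$ then give $\|u(t)\|_{L^2(B)}\ge c/\la$, where $B$ is the ball of center $x$ and radius $C_R/\la$, and $u$ is extended by zero. Since $\|\pt u\|\le R$, there is an interval $J'\subset J$ of length $c/\la$, containing $t$, such that
\begin{equation}\label{bubble}
\int_{J'\times B}|u|^2\ge c\la^{-3}.
\end{equation}
We have thus obtained $L$ sequences $(\la_n^k,t_n^k,x_n^k)$, with $\la_n^k\to\infty$. We may assume that, for each pair $k,l$, the quantity
$$|\log(\la_n^k/\la_n^l)|+\la_n^k\big(|t_n^k-t_n^l|+|x_n^k-x_n^l|\big)$$
is either bounded or divergent. Boundedness is an equivalence relation on $\{1,\dots,L\}$.

\smallskip\noindent
\emph{Step 2: the limit in one class.} Fix a class with $\ell$ elements and a representative $(\la_n,t_n,x_n)$. Set
$$\mathcal R_ny(t,x)=\la_n^{-1/2}y(t_n+t/\la_n,x_n+x/\la_n).$$
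This rescaling preserves the energy norm and the norms of $L^1_tL^2_x$ and $L^8_{t,x}$. The rescaled intervals converge to an interval $I_\infty$ of positive length. The rescaled domains converge to $\Omega_\infty$, which is $\R^3$ or a half-space. By the energy bounds, $\mathcal R_nu_n\to U$ and $\mathcal R_nv_n\to V$ strongly in $L^2_{\rm loc}$, where $U$ and $V$ have energy norm at most $C_R$ and vanish outside $\Omega_\infty$.

The operators $\B_n-\nu^2$ tend to zero in norm on $L^\infty_t\h^1$. The functions $\mathcal R_n\Phi_n$ and their spatial gradients tend to zero in $L^2_{\rm loc}$, because $\mathcal K$ is compact and $\la_n\to\infty$. By \eqref{f2}, $\la_n^{-5/2}f_1(\la_n^{1/2}y)\to ay^5$ locally uniformly, with the bound $C|y|^5$. Hence the rescaled forces $F_n$ converge to $-aU^5$ in $L^1_{\rm loc}$.

In the case of a half-space, we extend all the limits by odd reflection. Then $U$ solves \eqref{nlw} in $I_\infty\times\R^3$, and $V$ solves the free equation. By Lemma~\ref{flat},
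\begin{equation}\label{Ub}
\|U\|_{L^5_tL^{10}_x}+\|U\|_{L^8_{t,x}}\le C_R.
\end{equation}
The $\ell$ boxes in \eqref{bubble} belonging to the class converge, after rescaling, to boxes with disjoint interiors. By H\"older's inequality, each of them contributes at least $c$ to $\int|U|^8$. Thus
\begin{equation}\label{lower}
c\,\ell\le\|U\|^8_{L^8(I_\infty\times\R^3)}.
\end{equation}

\smallskip\noindent
\emph{Step 3: no radiation comes from the other bubbles.} Let $s_0=\inf I_\infty$. For $s\ge s_0$, let $D_s$ be the Duhamel integral, starting at time $s$, of the force $-aU^5\in L^1_tL^2_x$ for the operator $\ptt-\nu^2\Delta$. We claim that
\begin{equation}\label{duh}
U=V+D_{s_0}.
\end{equation}
For $s>s_0$, the rescaled functions $G_n(F_n1_{\{t>t_n+s/\la_n\}})$ converge to a finite-energy solution of the same linear problem as $D_s$, hence to $D_s$. If $s_0$ is finite, the same argument applies to $G_nF_n$, extended by zero to earlier times, and proves \eqref{duh}.

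Let then $s_0=-\infty$. The rescalings of $y_n=G_n(F_n1_{\{t<t_n+s/\la_n\}})$ converge to $U-V-D_s$. Test $\pt\mathcal R_ny_n$ against a fixed smooth function $\varphi$, compactly supported in the interior of $I_\infty\times\Omega_\infty$, and decompose $y_n=\sum_\la P_\la y_n$. By the energy bound and Bernstein's inequality, the frequencies $\la<\la_n/K$ contribute $O(K^{-3/2})$. The frequencies $\la>K\la_n$ contribute $O(K^{-1})$, since $\nabla\varphi\in L^1_tL^2_x$. To each of the remaining ones we apply Theorem~\ref{linear}(iii), on finitely many intervals covering the time support of $\varphi$, with $N$ comparable to $|s|/K$. Letting $n\to\infty$, we get for $|s|$ large
$$|\langle\pt(U-V-D_s),\varphi\rangle|\le C_{\varphi,L}K^{-1}+C_{\varphi,L,K}|s|^{-\alpha/2}.$$
Now let $s\to-\infty$ and then $K\to\infty$. We find that the free wave $U-V-D_{s_0}$ does not depend on time. It is thus a harmonic function in $\dot H^1(\R^3)$, hence zero.

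\smallskip\noindent
\emph{Step 4: conclusion.} With all the norms taken on $I_\infty\times\R^3$, we have
\begin{equation}\label{UV}
\|U\|_{L^8}\le C_R\|V\|_{L^8}.
\end{equation}
By \eqref{Ub}, it suffices to check this when $\|V\|_{L^8}$ is small. Interpolation with the $L^4_tL^{12}_x$ bound gives $\|V\|_{L^5_tL^{10}_x}\le C_R\|V\|^{2/5}_{L^8}$. From \eqref{duh}, the Strichartz estimates and a continuity argument, $\|U\|_{L^5_tL^{10}_x}\le2\|V\|_{L^5_tL^{10}_x}$. Then $\|U-V\|_{L^8}\ls\|U\|^5_{L^5_tL^{10}_x}\le C_R\|V\|^2_{L^8}$, as required.

Now index the classes by $j$. Under the $j$-th rescaling, $\Q_nv_n-\Q_n^{-1}\Phi_n$ converges weakly in $L^8$ to $\nu V^j$ on $I^j_\infty\times\Omega^j_\infty$. Take a compact subset of the interior of each of these sets, and pull it back to $I_n\times\Omega$. For large $n$, two of the resulting sets are either disjoint or of incomparable scales. Remove from each set those of smaller scale, whose relative measure tends to zero. The sets become disjoint, and the weak limits are unchanged. Lower semicontinuity and \eqref{vn} yield $\sum_j\|V^j\|^8_{L^8}\le C_R$. Summing \eqref{lower} and \eqref{UV} over the classes, we conclude that $cL\le C_R$. \qed

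\subsection{Continuation}
Let $u$ be the maximal regular solution with datum $z_\tau$, defined on $[\tau,T_*)$ with $T_*\le T$. By Lemma~\ref{energy}, $\|z(t)\|_{\HH_t}\le R$ for some $R$. By Lemma~\ref{hist}(iii), all the values $\Phi_\theta(t)$ with $\theta\le t<T_*$ lie in one compact set. For $\theta$ close to $T_*$, Theorem~\ref{count} bounds $\|u\|_{\Ss([\theta,t])}$ uniformly in $t<T_*$.

Each $P_\la u$ has a bounded second time derivative, so it extends to $T_*$ as a $C^1$ function. By monotone convergence, $u\in\Ss([\theta,T_*])$. If $T_*<T$, Lemma~\ref{local} extends the solution further, a contradiction. Hence a regular solution exists on $[\tau,T]$, and it obeys the bound of Theorem~\ref{main}.

\section{Uniqueness and Continuous Dependence}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Let $u$ be any solution in the sense of Definition~\ref{defsol}. We show that it is regular, by the method of Lemma~\ref{flat}. By Lemma~\ref{hist}, $\|z(t)\|_{\HH_t}$ is bounded and the values $\Phi_\theta(t)$ lie in a compact set $\mathcal K$. Let $u^\theta$ equal $u$ up to time $\theta$, and the regular solution with datum $z(\theta)$ afterwards. By Lemma~\ref{energy}, all the $u^\theta$ are bounded in energy by the same $R$. Fix $\delta$ small in terms of $r(R)$, take $L$ and $T_0$ from Theorem~\ref{count}, and let $I=[t_0,t_1]$ have length at most $T_0$.

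For $\theta<\theta'$ in $I$, the difference $w=u^{\theta'}-u^\theta$ vanishes up to time $\theta$, and on $I$ it solves
$$\ptt w+A\B_Iw+1_{\{t>\theta'\}}Ww=-1_{\{\theta<t<\theta'\}}\big[f(u)-f(u^\theta)\big].$$
Here $W$ is the potential of Lemma~\ref{pot} for the pair $u^{\theta'},u^\theta$. By Theorem~\ref{count} and Lemma~\ref{local}, $[\theta',t_1]$ splits into at most $2L$ intervals $J$ on which
$$\|W\psi\|_{\N(J)}\ls r^2\delta^2\|\psi\|_{\Ss(J)}.$$
Given $\varphi\in L^1(I;\h)$, consider the transposed problem
$$\ptt\psi+A\B_I^{\rm t}\psi+1_{\{t>\theta'\}}W\psi=\varphi,\qquad\psi(t_1)=\pt\psi(t_1)=0.$$
After time reversal, Theorem~\ref{linear} applies to its principal part. Multiplication by the indicator of an interval is bounded on $\N$. We can therefore solve by contraction on the intervals $J$, one after the other, treating the contribution of the previous ones as a known force. This gives $\psi\in\Ss(I)$ with
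$$\|\psi\|_{\Ss(I)}\le C^{2L+1}\|\varphi\|_{L^1_t\h}.$$
Both $w$ and $\psi$ belong to $L^\infty_t\h^1\cap W^{1,\infty}_t\h\cap W^{2,1}_t\h^{-1}$, so we may pair each equation with the solution of the other. Since $\|\psi\|_{L^\infty_tL^6_x}\ls\|\psi\|_\Ss$ and $\varphi$ is arbitrary, we obtain
$$\|u^{\theta'}-u^\theta\|_{L^\infty(I;\h)}\le C_R\int_\theta^{\theta'}\|f(u)-f(u^\theta)\|_{L^{6/5}}\dd t.$$
This is the analogue of \eqref{chs}, and it implies in the same way that $u=u^{t_0}$ on $I$. Covering $[\tau,T]$ with finitely many such intervals, we see that $u$ is regular. Regular solutions are unique, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
By Lemma~\ref{stab} with $\tilde f=f$, the solutions starting near a given datum stay in a small ball of $\Ss([\tau,T])$. Applying the same lemma to any two of them gives the first assertion.

Assume now that $f_1''(u)=o(|u|^3)$ and that the data lie in a bounded set. The energy norms are then bounded by some $R$. We repeat the proof of Lemma~\ref{local}(ii) with \eqref{W2} in place of \eqref{W1}, choosing first $\eps$ and then $|J|$ small. It gives $\|u_i\|_{\Ss(J)}\le r$ on every interval $J=[\theta,\theta']$ shorter than a length depending only on $R$. On such an interval, Theorem~\ref{linear} and \eqref{W2} yield
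$$\|u_1-u_2\|_{\Ss(J)}\ls\|z_1(\theta)-z_2(\theta)\|_{\HH_\theta}.$$
We conclude by Lemma~\ref{hist}(i) and iteration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Phi_\theta\equiv A^{-1}g$. Let $R$ bound the energy norm, and let $\delta$ be small in terms of $R$. By Theorem~\ref{count} with $\mathcal K=\{A^{-1}g\}$, the interval $[\tau,T]$ splits into at most $C_R$ intervals $J=[\theta,\theta']$ with $|J|\le\delta^2$ and $[u]_J\le\delta$. We use the estimate of Blair, Smith and Sogge \cite{BSS}
$$\|y\|_{L^4(J;L^{12})}\ls\|y(\theta)\|_1+\|\pt y(\theta)\|+\|\ptt y+Ay\|_{L^1(J;\h)}.$$
It shows that the approximations $u^k$ in the proof of Lemma~\ref{energy} belong to $L^4_tL^{12}_x$. For large $k$ we have $[u^k]_J\le2\delta$, and for every $K\geq 0$
$$|f^k(y)|\ls1+(1+K^2)|y|^3+(|y|-K)_+|y|^4.$$
With a nearly optimal $K$, the continuous function $Y(t)=\|u^k\|_{L^4(\theta,t;L^{12})}$ therefore satisfies $Y\le C_R+C\delta Y^4$ on $J$. As $Y(\theta)=0$ and $\delta$ is small, $Y\le2C_R$. We let $k\to\infty$ and sum over the intervals.
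\end{proof}

\end{document}
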